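\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\hme}{hm}

\begin{document}

\title[Symmetry of uniformly rotating vorticity measures]{Symmetry of uniformly rotating vorticity measures for the vortex-wave system and the Euler equation}
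\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that a finite signed measure $\mu$ which rotates with constant angular velocity $\Om$ under the planar Euler dynamics is radial whenever $\mu-2\Om\,dx$ has one sign. Nothing is assumed about its regularity, support, moments or energy. In particular, every stationary nonnegative vorticity of finite mass is radial about some point. For the vortex-wave system, the background may be any integrable function, possibly of changing sign, and the point vortices may have unequal strengths and lie anywhere. This extends the symmetry theorem of Cao, Fan and Li, and removes the $C^1$ and boundedness assumptions from the recent theorem of Fan, Wang, Xie and Zhan. The main step is a regularity theory for the level sets of the Bernoulli function, which a priori is only a distribution.
\end{abstract}

\maketitle

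\section{Introduction and main results}

\subsection{Vortex-wave system}
We consider an ideal incompressible fluid filling the plane. Let $N(x)=-\frac1{2\pi}\ln|x|$ and $(a,b)^\perp=(b,-a)$. The vorticity $\omega$ of the fluid obeys the Euler equation
\[
\partial_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad \mathbf u=\nabla^\perp N*\omega .
\]
When part of the vorticity is concentrated at distinct points $x_1,\dots,x_k$, with strengths $\kappa_1,\dots,\kappa_k$, one is led to the vortex-wave system of Marchioro and Pulvirenti \cite{MP}:
\begin{equation}\label{VW}
\begin{cases}
\partial_t\omega+\big(\nabla^\perp N*\omega+\sum_j\kappa_j\nabla^\perp N(\cdot-x_j)\big)\cdot\nabla\omega=0,\\[2pt]
\frac{dx_i}{dt}=\nabla^\perp N*\omega(x_i)+\sum_{j\ne i}\kappa_j\nabla^\perp N(x_i-x_j),\quad i=1,\dots,k.
\end{cases}
\end{equation}
Both lines say that the measure $\omega\,dx+\sum_i\kappa_i\delta_{x_i}$ is carried by its own velocity field, with the convention that a point does not act on itself. We work with the total measure throughout, and so treat patches, point vortices and vortex sheets together.

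\subsection{Uniformly rotating measure solutions}
Suppose that a solution of \eqref{VW} with $\omega\in L^1\cap L^\infty$ turns counterclockwise about the origin with angular velocity $\Om$. Then, for every divergence-free $\xi\in C_c^\infty(\R^2;\R^2)$,
\begin{equation}\label{VWrot}
\begin{cases}
\int\omega\,\xi\cdot\big(\nabla N*\omega+\sum_j\kappa_j\nabla N(x-x_j)+\Om x\big)\,dx=0,\\[2pt]
\nabla N*\omega(x_i)+\sum_{j\ne i}\kappa_j\nabla N(x_i-x_j)+\Om x_i=0,\quad i=1,\dots,k.
\end{cases}
\end{equation}
This is the weak formulation used in \cite{CFL}. For a finite signed measure $\lambda$ and a Lipschitz field $\xi$, put
\[
I_\lambda(\xi)=\frac12\iint_{x\ne y}\big(\xi(x)-\xi(y)\big)\cdot\nabla N(x-y)\,d\lambda(x)\,d\lambda(y).
\]
The integrand is bounded. Multiplying the second line of \eqref{VWrot} by $\kappa_i\xi(x_i)$, summing, and adding the first line, we see that $\omega\,dx+\sum_i\kappa_i\delta_{x_i}$ is a solution in the following sense.

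\begin{definition}\label{def}
A finite signed Borel measure $\mu$ on $\R^2$ is a \emph{uniformly rotating solution with angular velocity $\Om$} if
\begin{equation}\label{weak}
I_\mu(\xi)+\Om\int x\cdot\xi\,d\mu=0\quad\text{for all }\xi\in C_c^\infty(\R^2;\R^2)\text{ with }\Div\xi=0 .
\end{equation}
It is called \emph{stationary} if $\Om=0$.
\end{definition}

This is the usual symmetrized vorticity formulation of the Euler equation; see Delort \cite{De}, Schochet \cite{Sc} and, for measures with atoms, Poupaud \cite{Po}.

\subsection{Main results}
We first recall what is known. Fraenkel \cite{Fr} and Hmidi \cite{Hm} obtained symmetry results for simply connected Euler patches by moving planes. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} proved that a patch with sufficiently regular boundary is radial if $\Om\le0$ or $\Om\ge\frac12$. For $\Om\le 0$ they also treated smooth nonnegative vorticities and, in \cite{GPSY2}, positive vortex sheets on finitely many disjoint smooth curves. Cao, Fan and Li carried their variational method over to \eqref{VW}.

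\begin{known}[\cite{CFL}]\label{ThA}
Let $D$ be a bounded open set with $C^{1,\alpha}$ boundary, let $k\ge1$, $\kappa_i=1$ and $x_i\notin\overline D$. If $(1_D,x_1,\dots,x_k)$ solves \eqref{VWrot} with $\Om\le0$, then $k=1$ and $D$ is radial about $x_1$. If $\Om<0$, then $x_1=0$.
\end{known}

In the absence of point vortices, Fan, Wang and Zhan \cite{FWZ} showed that what matters is the sign of $\omega-2\Om$. They considered compactly supported $C^2$ vorticities and finite sums of patches bounded by Jordan curves, and asked whether the smoothness assumption can be relaxed. Fan, Wang, Xie and Zhan recently removed the support assumption and one derivative.

\begin{known}[Theorem 1.1 in \cite{FWXZ}]\label{ThB}
Let $\omega\in C^1\cap L^1\cap L^\infty(\R^2)$ be a uniformly rotating solution of the Euler equation with $\Om\le\frac12\inf\omega$ or $\Om\ge\frac12\sup\omega$. Then $\omega$ is radial about some point, which can be taken to be the origin if $\Om\neq0$.
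\end{known}

Each of these results starts from a given family of curves: patch boundaries, sheets, or regular level curves supplied by Sard's theorem. This leaves two questions.

\medskip
\textbf{QUESTION 1.} Does the sign condition alone force symmetry, with no regularity of the vorticity?

\medskip
\textbf{QUESTION 2.} Does Theorem \ref{ThA} hold for a general background, and for point vortices of unequal strengths which may lie inside it?

\medskip
The answer to both is yes.

\begin{theorem}\label{main}
Let $\mu$ be a finite signed Borel measure on $\R^2$ which is a uniformly rotating solution with angular velocity $\Om$. Assume that
\begin{equation}\label{sign}
\mu\ge2\Om\,dx\qquad\text{or}\qquad\mu\le2\Om\,dx .
\end{equation}
Then $\mu$ is invariant under all rotations about some point. If $\Om\ne0$, it is invariant under all rotations about the origin.
\end{theorem}

\begin{theorem}\label{mainVW}
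Let $\omega\in L^1(\R^2)$ and let $x_1,\dots,x_k$ be any $k\ge1$ distinct points. Suppose that $\omega\,dx+\sum_i\kappa_i\delta_{x_i}$ is a uniformly rotating solution with angular velocity $\Om$, and that either
\begin{itemize}
\item[(a)] all $\kappa_i>0$ and $\Om\le\frac12\operatorname{ess\,inf}\omega$, or
\item[(b)] all $\kappa_i<0$ and $\Om\ge\frac12\operatorname{ess\,sup}\omega$.
\end{itemize}
Then $k=1$ and $\omega$ is radial about $x_1$. If $\Om\ne0$, then $x_1=0$.
\end{theorem}

\begin{remark}
Theorems \ref{ThA} and \ref{ThB} are special cases. Theorem \ref{main} also covers measurable patches of finite area, unbounded vorticities, sheets with corners or crossings, infinitely many point vortices, measures on fractal sets, and sums of these. To our knowledge it is new even for stationary $\omega\in L^\infty_c$ with $\omega\ge0$.
\end{remark}

\begin{remark}
The measure $\delta_{(\ell,0)}+\delta_{(-\ell,0)}+\kappa\delta_0$ rotates with $\Om=(1+2\kappa)/(4\pi\ell^2)$. Taking $\kappa=0$ shows that, for nonnegative measures, the range $\Om\le0$ is optimal. Taking $\kappa\le-\frac12$ shows that the sign condition cannot be dropped for any $\Om\le0$. Nonradial patches with one positive point vortex and $\Om>0$ are constructed in \cite{CFL}.
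\end{remark}

The idea of playing a Pohozaev identity against the isoperimetric inequality is due to Lions \cite{Li}; see also \cite{KP,Se}. In \cite{FWXZ} it is combined with the Bernoulli function $B$ and applied to the regular level sets of the stream function. Our concluding argument is of the same type, but uses the level sets of $B$ itself. Formally, for $\Om=0$ and $\omega\ge0$, one has $\nabla B=\omega\nabla\psi$ with $\psi=N*\omega$, and $m(t)=\int_{\{B>t\}}\omega$ satisfies
\[
-m(t)m'(t)=\int_{\{B=t\}}|\nabla\psi|\,d\cH\int_{\{B=t\}}\frac{d\cH}{|\nabla\psi|}\ge4\pi|\{B>t\}| .
\]
Integration gives $(\int\omega)^2\ge8\pi\int B$, and the Pohozaev identity says that equality holds.

For a measure, $B$ is only a distribution and the product $\omega\nabla\psi$ is undefined. Section \ref{sec2}, which is the main new part, shows that $B$ is a function whose level sets have locally finite perimeter, and establishes exact substitutes for the two boundary integrals above. Section \ref{sec3} deduces the symmetry.

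\section{Level sets of the Bernoulli function}\label{sec2}

\subsection{Notations and preliminaries}
We write $D_r(x)$ for an open disc, $D_r=D_r(0)$, and $\Int\Gamma$ for the domain enclosed by a Jordan curve $\Gamma$. For a set $A$, we denote by $|A|$ its area, by $P(A)$ its perimeter and by $1_A^*(x)$ its Lebesgue density at $x$. The restriction of a measure $\lambda$ to $A$ is $\lambda|_A$, and $\varrho_\ep\geq0$ is a smooth radial mollifier supported in $D_\ep$. Rectifiable sets are understood to have locally finite length. Standard facts on rectifiable sets and $BV$ functions are taken from \cite{AFP,Zi}. We will often use
\begin{equation}\label{weakL2}
\int_A|\nabla N*\mu|\,dx\le C|\mu|(\R^2)\,|A|^{1/2}.
\end{equation}

Equation \eqref{weak} is invariant under $(\mu,\Om)\mapsto(c\mu,c\Om)$. Since $\mu$ is finite, $\mu\ge2\Om\,dx$ forces $\Om\le0$. So from now on we assume
\[
a:=-2\Om\in\{0,1\},\qquad \nu:=\mu+a\,dx\ge0,
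\]
and we set
\[
X=\nabla N*\mu-\frac a2x,\qquad\text{so that}\qquad\Div X=-\nu,\quad\curl X=0 .
\]
Fix a Borel set $\cN$ which maximizes $\nu$ among $\cH$-null sets. Then $\nu|_{\R^2\setminus\cN}$ vanishes on $\cH$-null sets, and $\cN$ contains all atoms.

For compactly supported Lipschitz fields $\xi$, define
\begin{equation}\label{T}
T(\xi)=I_\mu(\xi)-\frac a2\int x\cdot\xi\,d\mu+a\int X\cdot\xi\,dx .
\end{equation}
By dominated convergence, $T$ is continuous under uniform convergence with bounded supports and bounded Lipschitz constants. If $\xi$ is supported in a disc $U$, then expanding $I$ and using the oddness of $\nabla N$ gives
\begin{equation}\label{Tloc}
T(\xi)=I_{\nu|_U}(\xi)+\int Y_U\cdot\xi\,d\nu,\qquad Y_U:=X-\nabla N*(\nu|_U),
\end{equation}
where $Y_U$ is harmonic in $U$. By \eqref{weak}, $T$ vanishes on divergence-free test fields. Hence
\[
T=\nabla B
\]
for a distribution $B$, unique up to a constant. We call it the Bernoulli function.

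We need three classical results. Here $\hme_z^U$ denotes harmonic measure.
\begin{itemize}
\item[(F1)] (Mattila--Melnikov \cite{MM}.) For a finite measure $\lambda$ and a rectifiable curve $\Gamma$, the limit $\lim_{s\to0}\int_{|x-y|\ge s}\nabla N(x-y)\,d\lambda(y)$ exists and is finite for $\cH$-a.e.\ $x\in\Gamma$.
\item[(F2)] (Beurling; see \cite[Chapter III]{GM}.) If $U$ is a bounded simply connected domain and $z\in U$, then $\hme^U_z(\partial U\setminus D_d(z))\le C(\dist(z,\partial U)/d)^{1/2}$.
\item[(F3)] (Fefferman's duality; see \cite[Chapter VI]{Ga}.) Let $\mathbb D$ be the unit disc and let $f\in L^\infty(\partial\mathbb D)$ be real. Then
$\dist_{L^\infty}(f,H^\infty)\le C\sup_{z\in\mathbb D}\inf_{c\in\R}\int|f-c|\,d\hme_z^{\mathbb D}$.
\end{itemize}

Call a point $x$ \emph{regular} if there are $V(x)\in\R^2$, $\gamma(x)\ge0$ and a unit vector $n$ such that
\begin{equation}\label{blow}
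X(x+sy)\to V(x)-\tfrac12\gamma(x)\sgn(y\cdot n)\,n\quad\text{in }L^1_\loc(dy)\text{ as }s\to0 .
\end{equation}
The first lemma says that $T$ behaves like $V\nu$ near such a point.

\begin{lemma}\label{regular}
\textup{(a)} If $\Sigma$ is rectifiable, then $\cH$-a.e.\ $x\in\Sigma$ is regular, with $n$ normal to $\Sigma$, and $\nu|_{\Sigma\setminus\cN}=\gamma\cH|_\Sigma$.

\textup{(b)} If $x$ is regular, then as $s\to0$,
\[
T(wp)=V(x)\cdot p\int w\,d\nu+o(1)\,\nu(D_{2s}(x)),
\]
uniformly over unit vectors $p$ and $\frac1s$-Lipschitz functions $w$ vanishing outside $D_s(x)$.
\end{lemma}

\begin{proof}
(a) Locally, $X$ is the sum of a harmonic field and $\nabla N*\lambda$, where $\lambda$ is the restriction of $\nu$ to a large disc. Let $\gamma$ be the density of $\lambda$ with respect to $\cH|_\Sigma$. For a.e.\ $x\in\Sigma$, the measures $s^{-1}\lambda(x+s\,\cdot)$ converge to $\gamma(x)\cH$ on the tangent line, $\lambda(D_s(x))\le C_xs$ for all $s$, and the limit in (F1) exists.

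Split $\lambda$ at distance $As$ from $x$. After rescaling, the field of the inner part converges in $L^1_\loc$ to that of a segment of length $2A$ and density $\gamma(x)$. For $|y|\le A/2$, the field of the outer part at $x+sy$ differs from its value at $x$ by at most $C_x|y|/A$, and that value converges to the limit in (F1). Letting $A\to\infty$ gives \eqref{blow}.

(b) Use \eqref{Tloc} with $U=D_{2s}(x)$. Taking the divergence in \eqref{blow}, we see that the positive measures $s^{-1}\nu(x+s\,\cdot)$ converge to $\gamma\cH|_{\{y\cdot n=0\}}$. Hence the harmonic fields $Y_U(x+s\,\cdot)$ converge in $L^1(D_2)$, and so uniformly in $D_1$.

If $\gamma=0$, their limit is $V(x)$, and $|I_{\nu|_U}(wp)|\le\nu(U)^2/s=o(1)\nu(U)$.

If $\gamma>0$, then $\nu(U)\sim4\gamma s$. The rescaled functions $w$ form a compact family, the kernel of $I$ is bounded and continuous off the diagonal, and the limit measure has no atoms. So we may pass to the limit in $s^{-1}T(wp)$. The limit is $\gamma V\cdot p\int w\,d\cH$, plus the action of the uniform line on itself in the principal value sense, which is zero.
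\end{proof}

The next lemma chooses test functions for which the first term of \eqref{Tloc} is controlled by $\int w\,d\nu$. Let $K\ge1$, $r\in[K,2K]$ and $|x|_1=|x^1|+|x^2|$. For a point $z$ and a direction $p\in\{e^{ij\pi/3}:j\in\mathbb Z\}$, put
\begin{equation}\label{kernel}
\rho(x)=\frac{3}{2(r\ep)^3}\,(r\ep-|x|_1)_+,\qquad w(x)=\int_0^1\rho(x-z-s\ep p)\,ds .
\end{equation}
Note that $\int\rho=1$.

\begin{lemma}\label{radius}
If $\lambda\ge0$ has mass $m$ and $\Theta>0$, then the set of $r\in[K,2K]$ for which $|I_\lambda(wp)|>\Theta\int w\,d\lambda$ has measure at most $C_Km/(\ep\Theta)$.
\end{lemma}

\begin{proof}
By scaling, take $\ep=1$. Let $\phi(x)=\min_{0\le s\le1}|x-z-sp|_1$ and $d=(r-\phi)_+$. The function $s\mapsto|x-z-sp|_1$ is convex and piecewise linear, with slopes of modulus between $(\sqrt3-1)/2$ and $\sqrt2$. Therefore
\begin{equation}\label{wd}
C^{-1}d^2\le w\le Cd^2,\qquad|w(x)-w(y)|\le C|x-y|\,(d(x)+d(y)).
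\end{equation}
Let $F(u)=\lambda(\{\phi\le u\})$ and $L>0$. Apply the weak type maximal inequality to the measure $d\sqrt F$. For $r$ outside a set of measure $C\sqrt m/L$, it gives
\begin{equation}\label{sqrtF}
|\sqrt{F(u)}-\sqrt{F(r)}|\le L|u-r|\quad\text{for all }u.
\end{equation}
Fix such an $r$ and let $G_j=\int d^j\,d\lambda$. Then
\[
G_2=\int_0^\infty2uF(r-u)\,du\ge\int_0^\infty 2u\big(\sqrt{F(r)}-Lu\big)_+^2du=\frac{F(r)^2}{6L^2}.
\]
By Cauchy--Schwarz, $G_1\sqrt{F(r)}\le F(r)\sqrt{G_2}\le\sqrt6\,LG_2$. Consider
\[
H(y)=\int_{\{x\ne y:\ \phi(x)\le\phi(y)\}}\frac{|w(x)-w(y)|}{|x-y|}\,d\lambda(x).
\]
By \eqref{wd}, $H\le CG_1$. If $\phi(y)>r$, then $w(y)=0$ and $|x-y|\ge(\phi(y)-r)/\sqrt2$ on the support of $w$, so $(\phi(y)-r)H(y)\le CG_2$. Together with \eqref{sqrtF}, these bounds give $H(y)\sqrt{F(\phi(y))}\le CLG_2$. Since $\int F(\phi)^{-1/2}d\lambda\le2\sqrt m$, we obtain
\[
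|I_\lambda(wp)|\le\int H\,d\lambda\le CL\sqrt m\int w\,d\lambda .
\]
Now choose $L=\Theta/(C\sqrt m)$.
\end{proof}

The last lemma is a version of the F.\ and M.\ Riesz theorem for varying domains. It will prevent flux from concentrating on sets of zero length.

\begin{lemma}\label{riesz}
Let $U_n\subset\mathbb C$ be polygonal Jordan domains of perimeter at most $L$, with $\partial U_n\to\Sigma$ in the Hausdorff distance. Let $\beta_n$ be complex measures on $\overline{U_n}$, of bounded total variation, which annihilate all holomorphic polynomials. If $\beta_n\rightharpoonup\beta$, then $\beta|_\Sigma\ll\cH$.
\end{lemma}

\begin{proof}
Let $Z\subset\Sigma$ be compact with $\cH(Z)=0$, and let $Z(d)$ be its open $d$-neighbourhood. We must show that $\beta(Z)=0$. Write $\hme_z=\hme_z^{U_n}$.

\textbf{Step 1.} Given $d,\eta>0$, there is $d'<d/2$ such that, for large $n$,
\begin{align}
\hme_z(\partial U_n\setminus Z(d))&\le\eta\quad\text{for }z\in U_n\cap Z(d'),\label{h1}\\
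\hme_z(\partial U_n\cap Z(d'))&\le\eta\quad\text{for }z\in U_n\setminus Z(d).\label{h2}
\end{align}
The first bound holds for all small $d'$ by (F2). For the second we use Lavrentiev's classical argument. Take a finite union $A\subset Z(d/4)$ of closed discs centred on $Z$, of total perimeter $\ell<L$, which contains some $Z(d')$. Here $\ell$ can be arbitrarily small. For large $n$ each disc meets $\partial U_n$, so the components of $U_n\setminus A$ are simply connected.

Let $z\in U_n$ have distance at least $s$ from $\partial U_n\cup A$. Let $f$ map $\mathbb D$ conformally onto the component containing $z$, with $f(0)=z$, and let $\theta$ be the harmonic measure of $\partial A$ at $z$ in that component. The boundary is piecewise smooth, and $f$ covers almost every point of it at most twice. By Jensen's inequality,
\[
\ln s\le\ln|f'(0)|\le\frac1{2\pi}\int_{\partial\mathbb D}\ln|f'|\le\theta\ln\frac\ell\theta+(1-\theta)\ln\frac L{1-\theta}.
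\]
Hence $\theta\le\ln(2L/s)/\ln(L/\ell)$.

Let $u(z)$ be the left side of \eqref{h2}, extended by zero outside $U_n$. The maximum principle gives $u(z)\le\theta$ at the points just considered, and $u$ is subharmonic off $A$. For $z\notin Z(d)$ and $s<\min\{d/4,L\}$, averaging over $D_{d/2}(z)$ gives
\[
u(z)\le\frac{CLs}{d^2}+\frac{\ln(2L/s)}{\ln(L/\ell)} .
\]
Choosing first $s$ and then $\ell$ small proves \eqref{h2}.

\textbf{Step 2.} Fix $J\in\mathbb N$ and $d_0>0$. Iterating Step 1 with $\eta=1/J$ yields $d_0>d_1>\dots>d_J$. Let $\chi$ be a continuous nonincreasing function of $\dist(\cdot,Z)$, with values in $[0,1]$, which equals $j/J$ at distance $d_j$. Put $Z_j=Z(d_j)$, with $Z_j=\mathbb C$ for $j<0$ and $Z_j=\emptyset$ for $j>J$. If $z\in U_n\cap Z_j\setminus Z_{j+1}$, then $\hme_z(Z_{j-1}\setminus Z_{j+2})\ge1-2/J$. Thus, for large $n$,
\begin{equation}\label{bmo}
\int|\chi-\chi(z)|\,d\hme_z\le4/J\quad\text{for all }z\in U_n .
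\end{equation}
Let $f_n:\overline{\mathbb D}\to\overline{U_n}$ be a Riemann map. By (F3), there is $g\in H^\infty$ with $|\chi\circ f_n-g|\le C/J$ a.e.\ on $\partial\mathbb D$. Taking Poisson integrals and using \eqref{bmo} again, we get such a bound in $\mathbb D$. As $\chi\circ f_n$ is uniformly continuous, we may dilate $g$ and assume that it is continuous on $\overline{\mathbb D}$. By Mergelyan's theorem, $\beta_n$ annihilates $g\circ f_n^{-1}$. Hence $|\int\chi\,d\beta_n|\le C/J$, and
\[
|\beta(Z)|\le C/J+|\beta|(Z(d_0)\setminus Z).
\]
Let $J\to\infty$ and $d_0\to0$.
\end{proof}

\subsection{Discrete level curves}
Fix $R,K\ge1$. Until the end of Section \ref{sec2}, constants may depend on $R$, $K$ and $\mu$, but not on the small parameter $\ep$.

Tile the plane by regular hexagons $Q_z$ centred at the points $z\in\ep(\mathbb Z+e^{i\pi/3}\mathbb Z)$. The boundary of a finite union of cells consists of disjoint Jordan curves. With $r$ to be chosen, define
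\[
b=(B*\rho)(z)\quad\text{on }Q_z .
\]
This makes sense because $\partial_p(B*\rho)(y)=T(\rho(\cdot-y)p)$ is continuous in $y$. If $e$ is the edge between $Q_z$ and $Q_{z+\ep p}$, and $w_e$ is the function $w$ in \eqref{kernel}, then
\begin{equation}\label{jump}
[b]_e:=b(z+\ep p)-b(z)=\ep\,T(w_ep).
\end{equation}
Let $U_e$ be the disc of radius $4K\ep$ about the midpoint of $e$, and let $2U_e$ be its double. With $X_\ep=X*\varrho_\ep$ and $\nu_\ep=\nu*\varrho_\ep$, put
\[
m_e=\nu(2U_e),\qquad W_e=\sup_{U_e}|X_\ep|+m_e/\ep .
\]
By the mean value property,
\begin{equation}\label{YX}
|Y_{2U_e}-X_\ep|\le Cm_e/\ep\quad\text{in }U_e .
\end{equation}
So \eqref{Tloc} and \eqref{jump} give
\begin{equation}\label{jumpbound}
\ep\,|[b]_e|\le Cm_eW_e .
\end{equation}
All sums below are over edges in $D_{4R}$. The discs $2U_e$ have bounded overlap, so $\sum m_e\le C$ and $\sum\ep^2W_e\le C$.

\begin{proposition}\label{discrete}
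One can choose $r\in[K,2K]$, a union of cells $\Pi$ with $D_{3R/2}\subset\Pi\subset D_{4R}$ and $P(\Pi)\le C$, and numbers $\lambda_e\ge m_e$ with $\sum\lambda_e\le C$, so that the following holds. Let $\Pi_t=\Pi\cap\{b>t\}$ and $L(t)=\cH(\partial\Pi_t\setminus\partial\Pi)$. For every $t$ and every boundary curve $\Gamma$ of $\Pi_t$ or of $\Pi\cap\{b<t\}$,
\begin{equation}\label{onecurve}
\sum_{e\subset\Gamma}\ep W_e\le C\sum_{e\subset\overline{\Int\Gamma}}\lambda_e .
\end{equation}
Moreover,
\begin{equation}\label{allcurves}
\sum_{e\subset\partial\Pi_t}\ep W_e\le C\quad\text{for all }t,\qquad\int_\R L(t)^2dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
Let $\delta>0$ be a small number, to be fixed in Step 3. Until then, dependence on $\delta$ is shown explicitly.

\textbf{Step 1} (oscillation of $X_\ep$). Let $\mathfrak s$ be the smaller singular value of $DX_\ep$. As in the proof of Kato's inequality, for $u=(|X_\ep|^2+c)^{1/2}$ with $c>0$,
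\[
u\,\Delta u=X_\ep\cdot\Delta X_\ep+|DX_\ep|^2-|\nabla u|^2\ge X_\ep\cdot\Delta X_\ep+\mathfrak s^2 .
\]
We have $\|\Delta X_\ep\|_{L^1}=\|\mu*\nabla\varrho_\ep\|_{L^1}\le C/\ep$. Divide by $u$, integrate against a cutoff and let $c\to0$. With the convention $0/0=0$, this gives
\[
\int_{D_{5R}}\frac{\mathfrak s^2}{|X_\ep|}\,dx\le\frac C\ep .
\]
Also $|D^2X_\ep(x)|\le C\int(\ep+|x-y|)^{-3}d|\mu|(y)$, so $\sum\ep^3\sup_{U_e}|D^2X_\ep|\le C$. The matrix $DX_\ep$ is symmetric with trace $-\nu_\ep$, hence $|DX_\ep|\le C(\mathfrak s+\nu_\ep)$. Consequently
\[
\ep^2\sup_{U_e}|DX_\ep|\le C\Big(\ep^2\inf_{U_e}\mathfrak s+m_e+\ep^3\sup_{U_e}|D^2X_\ep|\Big),\qquad
\big(\ep\inf_{U_e}\mathfrak s\big)^2\le CW_e\int_{U_e}\frac{\mathfrak s^2}{|X_\ep|}.
\]
By Young's inequality, there are $\lambda_e\ge m_e$ with $\sum\lambda_e\le C_\delta$ and
\begin{equation}\label{osc}
\ep^2\sup_{U_e}|DX_\ep|\le\delta\ep W_e+\lambda_e .
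\end{equation}

\textbf{Step 2} (exceptional edges). Let $\Pi$ be the union of the cells centred in $D_s$, where $s\in[2R,3R]$. A given edge lies in $\partial\Pi$ for a set of $s$ of measure at most $\ep$. So we can choose $s$ with $\sum_{e\subset\partial\Pi}\ep W_e\le C$.

Call $e$ \emph{exceptional} if $e\subset\partial\Pi$ or
\[
|I_{\nu|_{2U_e}}(w_ep)|>\delta W_e\int w_e\,d\nu .
\]
The number $W_e$ does not depend on $r$. By Lemma \ref{radius}, this inequality holds for a set of $r$ of measure at most $Cm_e/(\delta\ep W_e)$, and it never holds if $W_e=0$. So we can choose $r$ such that the sum of $\ep W_e$ over the exceptional edges is at most $C_\delta$. On these edges we add $\ep W_e$ to $\lambda_e$.

Suppose that $e$ is not exceptional and that $b$ increases strictly across $e$ in the direction $p$. By \eqref{jump} and \eqref{Tloc},
\[
0<\Big(\delta W_e+\sup_{U_e}Y_{2U_e}\cdot p\Big)\int w_e\,d\nu .
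\]
Since $\nu\ge0$, the bracket is positive. Then \eqref{YX} and \eqref{osc} imply
\begin{equation}\label{negflux}
\ep\sup_{U_e}(X_\ep\cdot p)_-\le C(\delta\ep W_e+\lambda_e).
\end{equation}
For exceptional edges, \eqref{negflux} holds trivially for both normals.

\textbf{Step 3} (flux). On $\Gamma$, let $p$ be the inner normal of $\Pi_t$, or the outer normal of $\Pi\cap\{b<t\}$. Then \eqref{negflux} holds on every edge of $\Gamma$. The normals of two consecutive edges $e,e'$ make an angle $\pi/3$, so
\[
\ep\sup_{U_e}|X_\ep|\le C\int_{e\cup e'}|X_\ep\cdot p|\,d\cH+C\ep^2\sup_{U_e}|DX_\ep| .
\]
Sum over $e\subset\Gamma$, and use $|y|=y+2y_-$ together with \eqref{osc} and \eqref{negflux}:
\[
\sum_{e\subset\Gamma}\ep W_e\le C_1\int_\Gamma X_\ep\cdot p\,d\cH+C_2\sum_{e\subset\Gamma}(\delta\ep W_e+\lambda_e).
\]
Here $C_1$ and $C_2$ do not depend on $\delta$ or $\Gamma$. Fix $\delta=1/(2C_2)$ and absorb the terms $\delta\ep W_e$. The integral equals $\pm\int_{\Int\Gamma}\nu_\ep$, which gives \eqref{onecurve}. Its sum over all boundary curves of $\Pi_t$ is $\int_{\Pi_t}\nu_\ep$, which gives the first bound in \eqref{allcurves}. Finally, by Cauchy--Schwarz and \eqref{jumpbound},
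\[
\int L(t)^2dt\le C\int\sum_{e\subset\partial\Pi_t,\ e\not\subset\partial\Pi}\frac\ep{W_e}\,dt\le C\sum_{[b]_e\ne0}\frac{\ep|[b]_e|}{W_e}\le C.\qedhere
\]
\end{proof}

\subsection{Regularity analysis}
We now let $\ep\to0$.

\begin{proposition}\label{function}
$B\in L^1_\loc(\R^2)$, and its truncations $\max\{-k,\min\{B,k\}\}$ belong to $BV_\loc$. For each $R$ and $K$, we have $b\to B$ a.e.\ in $D_R$ along a sequence $\ep_n\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} On $Q_z$ we have $|b-B*\rho|\le\ep\sup_{Q_z}|\nabla(B*\rho)|$. Using \eqref{Tloc} with $U=D_{4R}$ and summing over the cells, we get
\[
\|b-B*\rho\|_{L^1(D_R)}\le C\ep+C\iint_{U\times U,\ x\ne y}\min\Big\{1,\frac\ep{|x-y|}\Big\}\,d\nu\,d\nu\to0 .
\]
Hence $b\to B$ in $\mathcal D'(D_R)$.

\textbf{Step 2.} Let $t_\ep$ be a median of $b$ in $D_R$, and let $k$ be large. By \eqref{allcurves}, there is $t\in(t_\ep,t_\ep+k)$ with $L(t)\le\ell:=Ck^{-1/2}$. The boundary curves of $\Pi_t$ which meet $D_R$ are then too short to reach $\partial\Pi$, and they enclose a total area at most $\ell^2$. Two points of $D_R$ outside these curves can be joined without crossing $\partial\Pi_t$: follow the segment between them, and go around the outermost curves that it meets. Since $t_\ep$ is a median, $b\le t$ at all such points.

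It follows that, for $s>t_\ep+k$, each component of $\Pi_s$ meeting $D_R$ has an outer boundary $\Gamma$ of diameter at most $\ell$, disjoint from $\partial\Pi$. Let $\lambda^\ep$ be the measure with mass $\lambda_e$ at the midpoint $z_e$ of each edge. By Cauchy--Schwarz and \eqref{onecurve},
\[
|\Int\Gamma|\le\cH(\Gamma)^2\le C\sum_{e\subset\Gamma}\frac\ep{W_e}\,\lambda^\ep\big(\overline{D_\ell(z_e)}\big).
\]
Sum over $\Gamma$, integrate in $s$ and use \eqref{jumpbound}. Treat the levels below $t_\ep-k$ in the same way. For bounded $\varphi$ vanishing outside $D_R$, the result is
\begin{equation}\label{tails}
\int|\varphi|\,(|b-t_\ep|-k)_+\,dx\le C\iint_{|x-y|\le\ell}\ \sup_{\overline{D_\ell(x)}}|\varphi|\ d\lambda^\ep(x)\,d\lambda^\ep(y).
\end{equation}

\textbf{Step 3.} By \eqref{tails}, $b-t_\ep$ is bounded in $L^1(D_R)$. By Step 1, $t_\ep$ is therefore bounded. By \eqref{allcurves} and the coarea formula, each truncation of $b$ is bounded in $BV(D_R)$. So along a sequence, $\lambda^\ep\rightharpoonup\lambda$ and $b\to\widetilde B$ a.e., where $\widetilde B\in L^1(D_R)$ has $BV$ truncations. Letting $\ep\to0$ and then $k\to\infty$ in \eqref{tails}, we find
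\[
|\langle B-\widetilde B,\varphi\rangle|\le C\sum_x|\varphi(x)|\,\lambda(\{x\})^2\quad\text{for }\varphi\in C_c^\infty(D_R).
\]
Thus $B-\widetilde B$ is a purely atomic measure in $D_R$.

Take a test field $\xi$ with $\Div\xi(0)=1$, and put $\xi_s(y)=s\,\xi((y-x)/s)$. As $s\to0$, we have $-T(\xi_s)\to B(\{x\})$. But $\xi_s\to0$ uniformly with bounded Lipschitz constants, so $T(\xi_s)\to0$. Hence $B$ has no atoms, and $B=\widetilde B$.
\end{proof}

Put $E_t=\{B>t\}$. Let $\widehat E_t$ be the set where $E_t$ does not have density $0$, and let $\Gamma_t$ be the set where it has neither density $0$ nor density $1$. For a.e.\ $t$, the set $\Gamma_t$ is rectifiable and $|D1_{E_t}|=\cH|_{\Gamma_t}$.

\begin{proposition}\label{gradient}
For a.e.\ $t$, we have $V\ne0$ $\cH$-a.e.\ on $\Gamma_t$ and $D1_{E_t}=\frac V{|V|}\cH|_{\Gamma_t}$. Moreover, on the set of regular points,
\begin{equation}\label{coarea}
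\int_\R\cH|_{\Gamma_t}\,dt\le|V|\,\nu .
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the truncation at $\pm k$, and let $g=f(B)$. By the coarea formula and Lemma \ref{regular}(a), $|Dg|$ is concentrated on the regular points. Take $p=(1,0)$ and the sequence $\ep=\ep_n$ of Proposition \ref{function}.

Let $F\subset D_R$ be a compact set of regular points on which $V\cdot p\le c$, where $c\ge0$, and on which Lemma \ref{regular}(b) holds uniformly along $s=20K\ep_n$. Let $O\subset D_R$ be an open set containing $F$, and let $\varphi\in C_c^\infty(O)$ satisfy $1_F\le\varphi\le1$. Taking difference quotients,
\[
\int\varphi\,d(\partial_pg)=\lim_{n\to\infty}\sum_z\varphi(z)\,|Q_z|\,\ep^{-1}[f(b)]_e ,
\]
where $e$ is the edge between $Q_z$ and $Q_{z+\ep p}$.

By \eqref{allcurves} and \eqref{jumpbound}, the terms with $2U_e\cap F=\emptyset$ contribute at most
\[
C\Big(\sum\ep|[f(b)]_e|W_e\Big)^{1/2}\Big(\sum\frac{\ep|[b]_e|}{W_e}\Big)^{1/2}\le C\big(k\,\nu(O\setminus F)\big)^{1/2}.
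\]
For each of the other terms, choose $x_e\in2U_e\cap F$. By \eqref{jump} and Lemma \ref{regular}(b),
\[
\ep^{-1}[f(b)]_e\le T(w_ep)_+\le c\int w_e\,d\nu+o(1)\,\ep^{-2}\nu(D_{2s}(x_e)).
\]
The discs $D_{2s}(x_e)$ have bounded overlap. Comparing a Riemann sum with $\int\rho=1$ gives $\sum_z|Q_z|w_e\le1+C_0/K$, where $C_0$ is an absolute constant. So these terms contribute at most $c(1+C_0/K)\nu(O)+o(1)$. Shrinking $O$ to $F$, we obtain
\[
\partial_pg(F)\le c\,(1+C_0/K)\,\nu(F).
\]
Egorov's theorem and inner regularity for $\nu+|Dg|$ now give $\partial_pg\le(1+C_0/K)(V\cdot p)_+\nu$. Let $K\to\infty$, and repeat the argument in rotated coordinates. We get
\[
\partial_pg\le(V\cdot p)_+\,\nu\quad\text{for every unit vector }p .
\]
Since $p\mapsto(V\cdot p)_+$ is the support function of the segment $[0,V]$, this means that $Dg=\alpha V\nu$ with $0\le\alpha\le1$. Both assertions follow from $Dg=\int_{-k}^kD1_{E_t}\,dt$ and $|Dg|=\int_{-k}^k|D1_{E_t}|\,dt$.
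\end{proof}

\subsection{Flux across the level curves}
The field $X$ may be unbounded, so the divergence theorem on $E_t$ requires proof.

\begin{proposition}\label{flux}
For a.e.\ $t$ there is a Borel function $0\le h\le1$, equal to $1^*_{E_t}$ $\nu$-a.e.\ outside $\cN$, such that
\[
\curl(1_{E_t}X)=0,\qquad\Div(1_{E_t}X)=|V|\,\cH|_{\Gamma_t}-h\nu .
\]
In particular, $|V|\,\cH|_{\Gamma_t}$ is locally finite.
\end{proposition}

\begin{proof}
It suffices to work in $D_R$. We identify vectors with complex numbers, so that $2\bar\partial\,\overline F=\Div F-i\curl F$. By \eqref{allcurves} and Fatou's lemma, for a.e.\ $t$ we have $|\{B=t\}|=0$ and $P(\Pi_t)$ is bounded along a subsequence of $\ep_n$. Fix such a $t$, and write $X_n=X_{\ep_n}$.

\textbf{Step 1} (limit curves). Let $U_n^1,U_n^2,\dots$ be the domains enclosed by the boundary curves of $\Pi_t$, in order of decreasing area, followed by empty sets. Then $1_{\Pi_t}=\sum_j\iota_j1_{U_n^j}$, where the signs $\iota_j$ alternate along each nested chain, starting with $+1$ at the outermost domain. Each partial sum over $j\le J$ is the indicator function of a set $E_n^J$. Since $\sum_j|U_n^j|^{1/2}\le C$, we have $\sum_{j>J}|U_n^j|\le C/J$.

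Pass to a diagonal subsequence. We may assume that each sign and each inclusion relation is eventually independent of $n$, and that $|X_n|\cH|_{\partial\Pi_t}$ converges to a finite measure $\varpi$, by \eqref{allcurves}. We may also assume that each $\partial U_n^j$ is eventually empty or, parametrized with constant speed, converges uniformly to a Lipschitz loop with image $\Sigma_j$.

By continuity of the winding number, $1_{U_n^j}\to1_{U^j}$ locally uniformly off $\Sigma_j$, where $U^j$ is a union of components of $\R^2\setminus\Sigma_j$. Moreover $\sum_jP(U^j)\le C$. So $1_{E^J}:=\sum_{j\le J}\iota_j1_{U^j}$ converges in the $BV$ norm to some $1_E$, and $E=E_t$ a.e.\ in $D_R$.

\textbf{Step 2} (one curve). The measures
\[
\beta_n^j=-2\bar\partial\big(1_{U_n^j}\overline{X_n}\big)=1_{U_n^j}\nu_{\ep_n}-\overline{X_n}\,D1_{U_n^j}
\]
are bounded and annihilate holomorphic polynomials. They converge to $\beta^j=-2\bar\partial(1_{U^j}\overline X)$. Off $\Sigma_j$ we have $\beta^j=1_{U^j}\nu$. On $\Sigma_j$, Lemma \ref{riesz} gives $\beta^j\ll\cH$.

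We compute the density by blowing up $1_{U^j}\overline X$, using Lemma \ref{regular}(a). At a.e.\ point of $\Sigma_j$, the set $U^j$ blows up to the empty set, to the plane, or to a half-plane whose inner normal $n$ is normal to $\Sigma_j$. The density of $\beta^j$ is then $0$, $\gamma$, or $\gamma/2-\overline Vn$, respectively. Therefore
\begin{equation}\label{EJ}
-2\bar\partial(1_{E^J}\overline X)=h^J\nu-\overline V\,D1_{E^J},
\end{equation}
where $h^J=1^*_{E^J}$ outside $\cN$ and $h^J=\sum_{j\le J}\iota_j1_{U^j}$ on $\cN$.

The last sum equals $0$ or $1$ at every point. Indeed, if $x\in U^j$ and $U_n^i\supset U_n^j$ for large $n$, then $x\in U^i$. So the indices $j\leq J$ with $x\in U^j$ form an initial segment of a nested chain.

\textbf{Step 3} (all curves). The left side of \eqref{EJ} is the limit of $1_{E_n^J}\nu_{\ep_n}-\overline{X_n}D1_{E_n^J}$, so its variation is at most $\nu+\varpi$. Hence $|\overline VD1_{E^J}|\le2\nu+\varpi$ for all $J$. By dominated convergence for the densities on $\bigcup_j\Sigma_j$, we get $\overline VD1_{E^J}\to\overline VD1_E$ in total variation.

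Next, $P(E^J\triangle E)\to0$. By the boxing inequality \cite[Section 5.9]{Zi}, the points where a bounded set $A$ does not have density zero have one-dimensional Hausdorff content at most $CP(A)$. So along a subsequence $1^*_{E^J}\to1^*_E$ $\cH$-a.e., and hence $\nu$-a.e.\ outside $\cN$. Let $h$ be a weak-$*$ limit point of $h^J$ in $L^\infty(\nu)$ along this subsequence. In $D_R$, \eqref{EJ} and Proposition \ref{gradient} give
\[
-2\bar\partial(1_{E_t}\overline X)=h\nu-|V|\,\cH|_{\Gamma_t}.
\]
Take real and imaginary parts.
\end{proof}

A vortex sheet lies in $\Gamma_t$ for a whole interval of levels $t$. We now share its mass among these levels.

\begin{proposition}\label{structure}
For a.e.\ $t$ there is a positive function $v_t$ on $\Gamma_t$, jointly measurable in $(x,t)$, such that
\begin{equation}\label{decomp}
\nu=\nu_{\rm res}+\int_\R\nu_t\,dt,\qquad\nu_t:=v_t^{-1}\,\cH|_{\Gamma_t},\qquad\nu_{\rm res}\ge0,
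\end{equation}
and
\begin{equation}\label{div}
\Div(1_{E_t}X)=v_t\,\cH|_{\Gamma_t}-\nu^t,\qquad\nu^t:=h_t\nu_{\rm res}+\int_t^\infty\nu_s\,ds .
\end{equation}
Here $0\le h_t\le1_{\widehat E_t\cup\cN}$. In particular, $\nu^t\le\nu|_{\widehat E_t\cup\cN}$.
\end{proposition}

\begin{proof}
Let $B^-(x)=\sup\{t:1^*_{E_t}(x)=1\}$ and $B^+(x)=\inf\{t:1^*_{E_t}(x)=0\}$. Then $x\in\Gamma_t$ if $B^-(x)<t<B^+(x)$, and $x\notin\Gamma_t$ if $t\notin[B^-(x),B^+(x)]$. The set $\cJ=\{B^-<B^+\}$ is covered by countably many rectifiable sets $\Gamma_t$. By \eqref{coarea}, Fubini's theorem and Lemma \ref{regular}(a),
\[
B^+-B^-\le\gamma|V|\quad\cH\text{-a.e.\ on }\cJ .
\]
On $\Gamma_t$, define
\[
v_t=\Big[\big(|V|+\tfrac\gamma2\big)^2-2(t-B^-)\Big]^{1/2}.
\]
Off $\cJ$ we have $t=B^-$, so $v_t\ge|V|>0$, and $\int\nu_t\,dt\le\nu$ there by \eqref{coarea}. On $\cJ$ we have $v_t^2\ge(|V|-\gamma/2)^2+2(B^+-t)$, which is positive for $t<B^+$, and
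\begin{equation}\label{layer}
\int_{B^-}^t\frac{ds}{v_s}=|V|+\frac\gamma2-v_t\le\gamma .
\end{equation}
So $\int\nu_t\,dt\le\nu$ on $\cJ$ as well. This proves \eqref{decomp}.

Add $\frac\gamma2\cH|_{\Gamma_t}$ to both terms of the divergence formula in Proposition \ref{flux}:
\[
\Div(1_{E_t}X)=\big(|V|+\tfrac\gamma2\big)\cH|_{\Gamma_t}-h_t\nu ,
\]
where $h_t=h$ on $\cN$ and $h_t=1_{\widehat E_t}$ elsewhere. For $s>t$ we have $\Gamma_s\subset\widehat E_t$. For $s<t$ we have $\Gamma_s\cap\widehat E_t=\Gamma_s\cap\Gamma_t\subset\cJ$. Hence, by \eqref{layer},
\[
h_t\int_\R\nu_s\,ds=\int_t^\infty\nu_s\,ds+\big(|V|+\tfrac\gamma2-v_t\big)\cH|_{\Gamma_t},
\]
and \eqref{div} follows.
\end{proof}

\section{Symmetry of uniformly rotating solutions}\label{sec3}

\subsection{Notations and preliminaries}
Put $M=\mu(\R^2)$ and $\Lambda=\sum_x\mu(\{x\})^2$. All atoms of $\mu$ belong to $\nu_{\rm res}$, so
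\begin{equation}\label{atoms}
\Lambda\le\nu_{\rm res}(\R^2)^2,
\end{equation}
with equality only if $\nu_{\rm res}$ is zero or a single atom.

Let $D$ be a disc centred at the origin or the whole plane, let $Z\subset D$ be a Borel set, and let $t_0\in\R$. We call $(D,Z,t_0)$ \emph{admissible} if $Z\supset D\cap(\widehat E_{t_0}\cup\cN)$, $\nu(Z)<\infty$, and, for a.e.\ $t>t_0$,
\begin{equation}\label{adm}
|E_t\cap D|<\infty,\qquad D1_{E_t\cap D}=(D1_{E_t})|_D,\qquad\int_{\Gamma_t\cap D}v_t\,d\cH=\nu^t(D).
\end{equation}
For such a triple, put $\tau(t)=\nu_t(D)$, $m(t)=\int_t^\infty\tau(s)\,ds$ and
\[
\Delta(t)=\tau(t)\big(m(t)+\nu_{\rm res}(Z)\big)-4\pi|E_t\cap D| .
\]
With $P=\cH(\Gamma_t\cap D)=P(E_t\cap D)$, \eqref{adm} gives
\begin{equation}\label{three}
\Delta(t)=\tau\int_Z(1-h_t)\,d\nu_{\rm res}+\Big(\tau\int_{\Gamma_t\cap D}v_t\,d\cH-P^2\Big)+\big(P^2-4\pi|E_t\cap D|\big).
\end{equation}
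All three terms are nonnegative, the second by Cauchy--Schwarz and the third by the isoperimetric inequality.

\begin{lemma}\label{deficit}
For every admissible triple,
\[
2\int_{t_0}^\infty\Delta(t)\,dt+\nu_{\rm res}(Z)^2\le\nu(Z)^2-8\pi\int_D(B-t_0)_+\,dx .
\]
\end{lemma}

\begin{proof}
Since $m'=-\tau$, we have
\[
2\int_{t_0}^\infty\tau\,\big(m+\nu_{\rm res}(Z)\big)\,dt=\big(m(t_0)+\nu_{\rm res}(Z)\big)^2-\nu_{\rm res}(Z)^2 .
\]
For $t>t_0$ we have $\Gamma_t\cap D\subset Z$. So $m(t_0)+\nu_{\rm res}(Z)\le\nu(Z)$ by \eqref{decomp}. Finally, $\int_{t_0}^\infty|E_t\cap D|\,dt=\int_D(B-t_0)_+\,dx$.
\end{proof}

We now use Pohozaev identities to find triples for which the right side is asymptotically at most $\Lambda$.

\subsection{The case \texorpdfstring{$\Om=0$}{Omega=0}}

\begin{proposition}\label{stationary}
Let $a=0$. After adding a constant to $B$, the triple $(\R^2,\R^2,0)$ is admissible, $B\ge0$, and $M^2-8\pi\int B\,dx=\Lambda$.
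\end{proposition}

\begin{proof}
Let $\zeta_R=\zeta(\cdot/R)$ be a standard cutoff. By \eqref{weakL2}, $\int_{E_t}|X||\nabla\zeta_R|\,dx$ is at most $CM$, and it tends to $0$ as $R\to\infty$ if $|E_t|<\infty$. Testing \eqref{div} with $\zeta_R$, we get $\int_{\Gamma_t}v_t\,d\cH\le CM$, and this integral equals $\nu^t(\R^2)$ if $|E_t|<\infty$. By the isoperimetric and Cauchy--Schwarz inequalities,
\[
\int_\R\min\{|E_t|,|\R^2\setminus E_t|\}\,dt\le C\int_\R P(E_t)^2dt\le CM\int_\R\nu_t(\R^2)\,dt\le CM^2 .
\]
As $E_t$ is monotone in $t$, it follows that $t_*=\inf\{t:|E_t|<\infty\}$ is finite and that $B-t_*\in L^1(\R^2)$. Normalize $t_*=0$. Then $(\R^2,\R^2,0)$ is admissible.

Take $\xi=\zeta_Rx$ in $I_\mu(\xi)=-\int B\Div\xi\,dx$ and let $R\to\infty$. This gives $8\pi\int B\,dx=M^2-\Lambda$. Lemma \ref{deficit} and \eqref{atoms} give $8\pi\int B_+\,dx\le M^2-\Lambda$. Hence $B\ge0$.
\end{proof}

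\subsection{The case \texorpdfstring{$\Om\ne0$}{Omega nonzero}}
Here $\nu$ has infinite mass, and we cut the flow along well-chosen large circles.

\begin{proposition}\label{rotating}
Let $a=1$. There are admissible triples $(D^k,Z^k,t_k)$ such that $t_k\to-\infty$, $Z^k\supset D_k$, and
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\Big(\nu(Z^k)^2-8\pi\int_{D^k}(B-t_k)_+\,dx\Big)\le\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
We use the coordinates $q=|x|^2/4$ and $\theta=\arg x$, in which $dx=2\,dq\,d\theta$. Fix $\eta\in(0,1/100)$. The symbol $o(\cdot)$ refers to $R\to\infty$ with $\eta$ fixed. The constants $C$ and those in $O(\cdot)$ are independent of $\eta$, once $R$ is large.

\textbf{Step 1} (a good ring). Define a finite matrix-valued measure $\sigma$, the stress tensor of Irving and Kirkwood \cite{IK}, by
\[
\int\Phi:d\sigma=\frac1{4\pi}\iint_{x\ne y}\int_0^1\Phi\big(y+s(x-y)\big):\frac{(x-y)\otimes(x-y)}{|x-y|^2}\,ds\,d\mu(x)\,d\mu(y).
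\]
Then $I_\mu(\xi)=-\int D\xi:d\sigma$ and $\operatorname{tr}\sigma(\R^2)=(M^2-\Lambda)/(4\pi)$. By \eqref{T}, the function $H=B+q-MN$ satisfies
\[
\nabla H=\Div\sigma+\mathbf f,\qquad\mathbf f=-\tfrac12x\,\mu+(\nabla N*\mu-M\nabla N)\,dx .
\]
Let $A_R=\{R<|x|<4R\}$. By dominated convergence, $|\mathbf f|(A_R)=o(R)$. Since $\sum_j|\sigma|(A_{4^j})<\infty$, we have $|\sigma|(A_R)\ln R\to0$ along a sequence $R\to\infty$, to which we restrict.

Write $S_j=\{|q-q_0|<j\eta\}$ and $S=S_{10}$. The annulus $A_R$ contains at least $R^2$ disjoint rings of the form $S$. So we can choose $q_0$ with $S\subset A_R$ and
\begin{equation}\label{good}
|\mu|(S)+R^{-1}|\mathbf f|(S)+|\sigma|(S)\ln R=o(R^{-2}).
\end{equation}
Let $\chi(q)$ be a fixed smooth nonincreasing function of $(q-q_0)/\eta$, equal to $1$ for $q\le q_0-\eta$ and to $0$ for $q\ge q_0+\eta$, with $\chi'$ even about $q_0$. Then $\varphi=-q\chi'(q)/(4\pi q_0)$ is a probability density on $\R^2$. Put
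\[
\langle u\rangle=\int u\varphi\,dx,\qquad t_0=\langle B\rangle,\qquad m_0=\nu(\{q<q_0\})\le CR^2 .
\]

\textbf{Step 2} (shape of $B$ in the ring). We claim that in $S_9$,
\begin{equation}\label{shape}
B=B^\sharp+g+O(\eta R^{-2}),\qquad B^\sharp=t_0+q_0-q+\alpha(\theta),
\end{equation}
where $\int\alpha\,d\theta=0$, $\sup|\alpha|=o(1)$ and $\int_{S_9}\min\{1,|g|\}\,dx=o(R^{-2})$.

Let $d=\eta/(10R)$, $H_d=H*\varrho_d$ and $\overline H(\theta)=4\pi\int H_d\,\varphi\,dq$. By \eqref{good},
\[
\int_{S_9}|\nabla H_d|\,dx\le|\mathbf f|(S)+Cd^{-1}|\sigma|(S)=o(R^{-1}).
\]
Since $|\partial_qH_d|\le CR^{-1}|\nabla H_d|$ and $|\partial_\theta H_d|\le CR|\nabla H_d|$, we deduce
\[
\int_{S_9}|H_d-\overline H|\,dx=o(R^{-2}),\qquad\operatorname{osc}\overline H=o(1).
\]
Next, $H-H_d=\mathbf k*\mathbf f+\mathbf k*\Div\sigma$, where $\mathbf k=\nabla N*\varrho_d-\nabla N$ is supported in $\overline{D_d}$ and $\|\mathbf k\|_{L^1}\le Cd$. As $|\varphi|+R^{-1}|\nabla\varphi|\le C_\eta$, it follows that
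\[
|\langle H-H_d\rangle|\le C_\eta d\,\big(|\mathbf f|(S)+R|\sigma|(S)\big)=o(R^{-2}).
\]
The $L^1(S_9)$ norm of $\mathbf k*\mathbf f$ is also $o(R^{-2})$.

In $S_9$, the distribution $\mathbf k*\Div\sigma$ is an integrable function, because $H$ is. It is a sum of second order Riesz transforms of $\sigma|_S-(\sigma|_S)*\varrho_d$. Apply the Calder\'on--Zygmund weak $(1,1)$ inequality to its mollifications and pass to the limit. We obtain $|S_9\cap\{|\mathbf k*\Div\sigma|>s\}|\le C|\sigma|(S)/s$. Hence, by \eqref{good},
\[
\int_{S_9}\min\{1,|\mathbf k*\Div\sigma|\}\,dx\le C\int_0^1\min\Big\{1,\frac{|\sigma|(S)}s\Big\}\,ds=o(R^{-2}).
\]
Now take $g=H-\overline H$ and $\alpha=\overline H-\langle H_d\rangle$. Then
\[
B-B^\sharp-g=\langle H_d-H\rangle+M(N-\langle N\rangle)+(\langle q\rangle-q_0)=O(\eta R^{-2}),
\]
which proves the claim.

\textbf{Step 3} (a separating circle). Let
\[
S'=\{4\eta<q-q_0<8\eta\},\qquad S''=\{5\eta<q-q_0<7\eta\},\qquad t'=t_0-2\eta .
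\]
By \eqref{shape}, $|E_{t'}\cap S'|=o(R^{-2})$. By \eqref{good}, also $\nu((\widehat E_{t'}\cup\cN)\cap S')=o(R^{-2})$. In particular, $\int_{t'}^\infty\nu_t(S'')\,dt=o(R^{-2})$.

Test \eqref{div} with a cutoff of $S''$ in $S'$, and use \eqref{weakL2}. For a.e.\ $t>t'$,
\[
\int_{\Gamma_t\cap S''}v_t\,d\cH\le o(R^{-2})+C_\eta R\big(R|E_{t'}\cap S'|+|E_{t'}\cap S'|^{1/2}\big)=o(1).
\]
By Cauchy--Schwarz, $\int_{t'}^\infty\cH(\Gamma_t\cap S'')^2dt=o(R^{-2})$. So for some $t''\in(t',t_0-\eta)$, the set $E_{t''}$ has perimeter $o(R^{-1})$ and area $o(R^{-2})$ in $S''$.

The width of $S''$ is at least $\eta/R$. Slicing by circles, we find a set of positive measure of radii $r$ such that $\partial D_r\subset S''$ and $\cH(E_{t''}\cap\partial D_r)=0$. For a.e.\ $t>t''$, the two identities in \eqref{adm} hold with $D=D_r$ for a.e.\ such $r$, because the boundary terms on $\partial D_r$ vanish. Both identities are preserved under increasing limits of $r$. Fix a density point $r$ of this set of radii, and put
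\[
Z_t=\{q\le q_0-9\eta\}\cup\big(D_r\cap(\widehat E_t\cup\cN)\big).
\]
Then $(D_r,Z_t,t)$ is admissible whenever $|t-t_0|<\eta$.

\textbf{Step 4} (the mass). By \eqref{good}, for $|t-t_0|<\eta$,
\[
\nu(Z_t)\le m_0+e(t),\qquad e(t)=|E_t\cap S_9|-36\pi\eta+o(R^{-2}),\qquad|e(t)|\le C\eta .
\]
Since $\alpha$ is small and has mean zero, $|\{B^\sharp>t\}\cap S_9|=36\pi\eta+4\pi(t_0-t)$. By \eqref{shape},
\[
\int_{t_0-\eta}^{t_0+\eta}e(t)\,dt\le\int_{S_9}\min\{2\eta,|B-B^\sharp|\}\,dx+o(R^{-2})\le C\eta^2R^{-2}.
\]
Consequently,
\begin{equation}\label{mass}
\frac1{2\eta}\int_{t_0-\eta}^{t_0+\eta}\nu(Z_t)^2\,dt\le m_0^2+C\eta .
\end{equation}

\textbf{Step 5} (Pohozaev identity). Take $\xi=\chi(q)x$, so that $\Div\xi=2\chi+2q\chi'$. By the definition of $t_0$, formula \eqref{T} and the divergence theorem on discs,
\[
2\int(B-t_0)\chi\,dx=-T(\xi)=\int D\xi:d\sigma+2\int q\chi\,d\mu+2\int_0^\infty\chi(s)\,\nu(\{q<s\})\,ds .
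\]
Let $M_0=\mu(\{q<q_0\})=M+o(1)$. By \eqref{good}, the three terms on the right equal, up to $O(\eta)+o(1)$,
\[
\frac{M_0^2-\Lambda}{4\pi},\qquad2\int_{\{q<q_0\}}q\,d\mu,\qquad4\pi q_0^2+2\int_{\{q<q_0\}}(q_0-q)\,d\mu .
\]
Since $m_0=4\pi q_0+M_0$, their sum is $(m_0^2-\Lambda)/(4\pi)$. Therefore
\[
\frac1{2\eta}\int_{t_0-\eta}^{t_0+\eta}8\pi\int_{D_r}(B-t)_+\,dx\,dt\ge8\pi\int(B-t_0)\chi\,dx\ge m_0^2-\Lambda-C\eta .
\]
Comparing with \eqref{mass}, we find $t$ with $|t-t_0|<\eta$ and
\[
\nu(Z_t)^2-8\pi\int_{D_r}(B-t)_+\,dx\le\Lambda+C\eta .
\]

It remains to check that $t_0\to-\infty$ as $R\to\infty$. The radial test field with divergence $\varrho_1-\varphi$ is $\xi=G(q)x/(2\pi|x|^2)$, where $0\le G\le1$ and $G=1$ on $[1,q_0-\eta]$. It satisfies $|D\xi|\le C_\eta$ and $|x\cdot\xi|\le1$. So \eqref{T} gives
\[
t_0-\int B\varrho_1\,dx=T(\xi)\le C_\eta-\int_1^{q_0-\eta}\frac{\nu(\{q<s\})}{4\pi s}\,ds\to-\infty .
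\]
The proposition follows by taking $\eta\to0$, with $R$ large enough for each $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $a=1$, take the triples of Proposition \ref{rotating}, with $D^k$ increasing, and put $t_*=-\infty$. If $a=0$, take the constant sequence $(\R^2,\R^2,0)$ and put $t_*=0$. In that case \eqref{limsup} holds by Proposition \ref{stationary}, and $\nu_t=0$ for $t<0$ because $B\ge0$.

\textbf{Step 1} (the level sets are discs). Lemma \ref{deficit}, \eqref{limsup} and \eqref{atoms} imply
\[
\nu_{\rm res}(\R^2)^2=\Lambda,\qquad\int_{t_k}^\infty\Delta_k(t)\,dt\to0 .
\]
Thus $\nu_{\rm res}=\kappa\delta_{x_0}$ for some $\kappa\ge0$ and some point $x_0$. Along a subsequence, $\Delta_k(t)\to0$ for a.e.\ $t>t_*$.

Let $\mathcal I=\{t>t_*:|E_t|>0\}$, and take such a $t\in\mathcal I$. Let $P_k$ and $A_k$ be the perimeter and area of $E_t\cap D^k$, and fix $k$ with $A_k>0$ and $t_k<t$. By \eqref{adm}, for large $l$ the set $E_t\cap D^l\setminus D^k$ has perimeter $P_l-P_k$. The isoperimetric inequality for this set gives
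\[
\Delta_l(t)\ge P_l^2-4\pi A_l\ge(P_k^2-4\pi A_k)+2P_k(P_l-P_k).
\]
Let $l\to\infty$. Since $P_l$ is nondecreasing, we get $P_l=P_k$ and $P_k^2=4\pi A_k$. So $E_t$ is, up to a null set, an open disc contained in $D^k$. We identify $E_t$ with this disc and call its centre $c_t$. These discs are nested.

The other two terms in \eqref{three} must vanish too. Hence $v_t$ is constant, so $\nu_t$ is a uniform measure on $\partial E_t$, of mass $\tau(t)>0$. Also $h_t\nu_{\rm res}=\nu_{\rm res}$. Thus, for a.e.\ $t\in\mathcal I$,
\begin{equation}\label{circles}
\nu=\kappa\delta_{x_0}+\int_{\mathcal I}\nu_s\,ds,\qquad\nu^t=\kappa\delta_{x_0}+\int_t^\infty\nu_s\,ds .
\end{equation}
By \eqref{div}, $\nu^t$ is supported in $\overline{E_t}$. If $\mathcal I$ is empty, then $a=0$ and $\mu=\kappa\delta_{x_0}$, and we are done. We assume that it is not.

\textbf{Step 2} (the field inside a disc). By Proposition \ref{flux}, the compactly supported field $1_{E_t}X$ is curl-free. Therefore
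\begin{equation}\label{mean}
\int_{E_t}X\,dx=0 .
\end{equation}
We claim that $X=\nabla N*\nu^t$ in $E_t$. By Newton's theorem, $\nabla N*\nu_s=0$ in $E_s$. This proves the claim if $a=0$.

Let $a=1$. The discs $E_s$ exhaust the plane as $s\to-\infty$. By \eqref{mean} and \eqref{weakL2}, $|E_s||c_s|\le C|E_s|^{1/2}$, so
\begin{equation}\label{centre}
c_s\to0\quad\text{as }s\to-\infty .
\end{equation}
Put $\mu^s=\nu^s-1_{E_s}dx$. Then $\mu-\mu^s$ vanishes in $E_s$, and $|\mu-\mu^s|\le|\mu|$. For $s<t$, we have in $E_t$
\[
X-\nabla N*\nu^t=X-\nabla N*\nu^s=\nabla N*(\mu-\mu^s)-\tfrac12c_s .
\]
The right side tends to $0$ as $s\to-\infty$, which proves the claim.

\textbf{Step 3} (the discs are concentric). For $y\in\overline{E_t}$ we have $\int_{E_t}\nabla N(x-y)\,dx=\frac12(y-c_t)$. So \eqref{mean} says that $c_t$ is the barycentre of $\nu^t$:
\begin{equation}\label{bary}
\big(\kappa+m(t)\big)c_t=\kappa x_0+\int_t^\infty\tau(s)c_s\,ds,\qquad m(t)=\int_t^\infty\tau(s)\,ds>0 .
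\end{equation}
Hence $c_t$ agrees a.e.\ with a locally absolutely continuous function on the interval $\mathcal I$. Differentiating \eqref{bary} gives $(\kappa+m(t))c_t'=0$. So $c_t$ equals a constant $c$, and \eqref{bary} gives $\kappa(x_0-c)=0$.

By \eqref{circles}, $\nu$ is invariant under rotations about $c$, and so is $\mu=\nu-a\,dx$. If $\Om\ne0$, then $c=0$ by \eqref{centre}. \qed

\subsection{Proof of Theorem \ref{mainVW}}
Each of (a) and (b) implies \eqref{sign} for $\mu=\omega\,dx+\sum_i\kappa_i\delta_{x_i}$. By Theorem \ref{main}, $\mu$ is invariant under rotations about a point $c$, and $c=0$ if $\Om\ne0$. A finite measure with this invariance has no atom other than $c$. Hence $k=1$, $x_1=c$, and $\omega$ is radial about $x_1$. \qed

\end{document}
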